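\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}

\title{Short Proofs for Lotteries with Shared Experiences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tickets are allocated by lottery to agents who belong to groups, and a group benefits only if all of its members can attend. Arnosti and Bonet showed that the {\em Weighted Individual Lottery}, which draws agents with probability inversely proportional to their requests, is approximately efficient and approximately fair. Their proof couples three mechanisms and applies optional stopping to two martingales. We obtain the same guarantees from one recursion, found by conditioning on the first agent drawn, and one induction.

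We also give a short proof of their guarantees for the {\em Group Lottery}, by exchanging two groups in the order and averaging. This improves the fairness factor from $1-2\kappa$ to $(1-\kappa)/(1+\kappa)$, where $\kappa$ measures the size of the largest group relative to the number of tickets.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Hiking permits, marathon entries and discounted theater seats are often given out by lottery to people who want to go together or not at all. \citet{AB} model this problem and identify two simple mechanisms that handle it well. If applicants can name their companions, the designer can draw whole groups in random order. This is the Group Lottery. If applicants can only state how many tickets they want, the designer can draw individuals, with weights inversely proportional to their requests. This is the Weighted Individual Lottery.

The second result is the more surprising one, since the designer never learns who belongs with whom. It is the main theorem that we reprove. Both mechanisms are attractive because they are easy to explain, and our aim is to make their guarantees easy to explain too.

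\subsection{Concerns with existing proofs}

The original analysis of the Weighted Individual Lottery is indirect. It introduces a third mechanism, which samples groups with replacement, and uses a coupling to place the Weighted Individual Lottery between that mechanism and the Group Lottery. The lower bound on an agent's chance of success then comes from stopping an exponential martingale whose parameter is defined implicitly and estimated by cases. The upper bound comes from a hitting time estimate for sampling without replacement, which needs a second martingale and a correlation inequality. The fairness of the Group Lottery requires, in addition, a lower bound on these hitting times and a proof that they are subadditive in expectation.

None of these steps is needed below.

\subsection{Overview of Model and Results}

There are $k$ tickets and $n$ agents, and the largest group has $s$ members. The parameters $\kappa$ and $\alpha$ are upper bounds on $(s-1)/k$ and $k/n$. For each mechanism, we show that every agent's success probability lies in an explicit interval, from which efficiency and fairness can be read off. Table~\ref{tab:main} lists the results.

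For the Weighted Individual Lottery, we follow one group and condition on the next draw. An outsider who requests $a$ tickets has weight $1/a$, so her request cancels against her weight. This cancellation lets a single induction verify both ends of the interval. For the Group Lottery, we exchange the group's position with that of another group, and average over all choices of the other group. The two proofs are independent, and a reader interested only in the main theorem can skip Section~\ref{sec:GL}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Mechanism & Success probability & Efficiency & Fairness\\
\midrule
Group Lottery & $\big[\frac{k-s+1}{n},\ \frac{k+s-1}{n}\big]$ & $1-\kappa$ & $\frac{1-\kappa}{1+\kappa}$\\[6pt]
Weighted Individual Lottery & $\big[1-e^{-\frac{k-s+1}{n}},\ \frac{k+s-1}{n}\big]$ & $(1-\kappa)g(\alpha)$ & $\frac{1-\kappa}{1+\kappa}\,g(\alpha)$\\
\bottomrule
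\end{tabular}
\caption{\label{tab:main}Guarantees proved here, with $g(x)=(1-e^{-x})/x$. Theorems 1 and 3 of \citet{AB} state the same efficiency factors, and have the smaller number $1-2\kappa$ in place of $\frac{1-\kappa}{1+\kappa}$.}
\end{table}

\section{Related work}

The model, the mechanisms and the guarantees are due to \citet{AB}, and we know of no other proofs of their theorems. We also borrow from their arguments. They deduce the main theorem from upper and lower bounds on each agent's utility, as we do, and their proof passes through the factor $\frac{1-\kappa}{1+\kappa}g(\alpha)$ before weakening it. The exponential rate in our induction can be extracted from the proof of their Lemma 3, which also uses the inequality $e^x\le 1/(1-x)$. They exchange two groups in their Lemma 5, to show that smaller groups fare better in the Group Lottery. Our contributions are the direct two-sided induction, and the observation that averaging the exchange over all groups suffices for the whole analysis of the Group Lottery. These replace their use of the martingale of \citet{Serfling}. They also prove by example that the unweighted Individual Lottery can perform arbitrarily badly, and we do not revisit that result.

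\citet{AA} likewise study lotteries in which groups must be admitted whole. They construct a leximin optimal mechanism, whereas we bound the performance of two given sequential mechanisms.

Finally, our exponential bound is of the type known in ruin theory as Lundberg's inequality. Proving such a bound by induction, conditioning on the first step, is a standard device in that field. See \citet{WL} for bounds of this type on random sums, and \citet{Gerber} for a martingale derivation. We credit these works for ideas only: no outside result is used in our proofs.

\section{The model}

\subsection{Agents, Outcomes, Utilities}

The agents $\sN=\{1,\dots,n\}$ are partitioned into a collection $\G$ of groups. We write $G_i$ for the group of agent $i$, and $s=\max_{G\in\G}|G|$. A lottery distributes at most $k$ identical tickets. A group {\em succeeds} if its members together hold at least as many tickets as it has members. The utility $u_i$ of agent $i$ is the probability that $G_i$ succeeds.

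For $\kappa,\alpha\in(0,1)$, the family $I(\kappa,\alpha)$ consists of the instances $(n,k,\G)$ with
\[
\frac{s-1}{k}\le\kappa \qquad\text{and}\qquad \frac kn\le\alpha .
\]
Every such instance has $s\le k<n$.

\subsection{Performance Criteria}

An outcome is {\bf $\beta$-efficient} if $\frac1k\sum_{i\in\sN}u_i\ge\beta$, and {\bf $\beta$-fair} if $u_i\ge\beta u_j$ for all agents $i,j$. Both properties follow from bounds on individual utilities.

\begin{fact}\label{fact}
Fix an instance in $I(\kappa,\alpha)$ and $\gamma>0$. If every agent $i$ satisfies
\[
\gamma\,\frac{k-s+1}{n}\le u_i\le\frac{k+s-1}{n},
\]
then the outcome is $(1-\kappa)\gamma$-efficient and $\frac{1-\kappa}{1+\kappa}\gamma$-fair, hence also $(1-2\kappa)\gamma$-fair.
\end{fact}

\begin{proof}
Every $u_i$ lies between $(1-\kappa)\gamma k/n$ and $(1+\kappa)k/n$. Sum the lower bounds to get efficiency, and divide the lower bound by the upper bound to get fairness. Lastly, $\frac{1-\kappa}{1+\kappa}=1-\frac{2\kappa}{1+\kappa}\ge1-2\kappa$.
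\end{proof}

\section{Results}

\subsection{Group Lottery}\label{sec:GL}

In the Group Lottery, agents name the members of their group. The {\em group request outcome} is the one in which they all do so truthfully. The groups in $\G$ are then put in a uniformly random order $\sigma$ and served in turn, one ticket per member, and the lottery stops at the first group that does not fit. Let $D_G(\sigma)$ be the total size of the groups ahead of $G$. Then $G$ succeeds exactly when $D_G(\sigma)+|G|\le k$.

\subsubsection{Performance}

\begin{theorem}\label{thm:GL}
Let $\kappa,\alpha\in(0,1)$. On every instance in $I(\kappa,\alpha)$, the group request outcome of the Group Lottery is $(1-\kappa)$-efficient and $\frac{1-\kappa}{1+\kappa}$-fair. In particular, it is $(1-2\kappa)$-fair.
\end{theorem}

The fairness factor cannot be improved when $1/\kappa$ is an odd integer (Appendix~\ref{app:tight}).

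\subsubsection{Proof of Theorem~\ref{thm:GL}}

By Fact~\ref{fact} with $\gamma=1$, it is enough to prove the following.

\begin{lemma}\label{lem:GL}
In the group request outcome of the Group Lottery, every agent $i$ satisfies
\[
k-s+1\le n u_i\le k+s-1 .
\]
\end{lemma}

\begin{proof}
Let $G=G_i$, let $H$ be any group, and obtain $\sigma'$ from $\sigma$ by exchanging $G$ and $H$. If $H=G$ or $H$ precedes $G$ in $\sigma$, then $D_G(\sigma')=D_H(\sigma)$. Otherwise $D_G(\sigma')+|G|=D_H(\sigma)+|H|$, since both sides count the same set of agents. In either case,
\[
D_H(\sigma)+1\le D_G(\sigma')+|G|\le D_H(\sigma)+s .
\]
The order $\sigma'$ is also uniform, so $u_i=\bP(D_G(\sigma')+|G|\le k)$. Therefore
\begin{equation}\label{eq:swap}
\bP(D_H<k-s+1)\le u_i\le\bP(D_H<k).
\end{equation}
For any order and any integer $1\le c\le n$, the groups $H$ with $D_H<c$ form the shortest initial segment of total size at least $c$. Their total size lies between $c$ and $c+s-1$, and hence so does its expectation $\sum_H|H|\,\bP(D_H<c)$. Multiplying \eqref{eq:swap} by $|H|$ and summing over $H\in\G$ gives the lemma.
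\end{proof}

\subsection{Weighted Individual Lottery}\label{sec:IW}

In the Weighted Individual Lottery, each agent $j$ submits a request $a_j\in\{1,\dots,k\}$. Agents are drawn one at a time without replacement, and each remaining agent $j$ is drawn next with probability proportional to her {\em weight} $1/a_j$. When drawn, she receives $a_j$ tickets, or all that remain if there are fewer. The {\em group request outcome} is the one in which $a_j=|G_j|$ for every $j$.

\subsubsection{Performance}

Let $g(x)=(1-e^{-x})/x=\int_0^1e^{-xt}\,dt$, a decreasing function of $x>0$. The next result contains Theorem 3 of \citet{AB}.

\begin{theorem}\label{thm:IW}
Let $\kappa,\alpha\in(0,1)$. On every instance in $I(\kappa,\alpha)$, the group request outcome of the Weighted Individual Lottery is $(1-\kappa)g(\alpha)$-efficient and $\frac{1-\kappa}{1+\kappa}g(\alpha)$-fair. In particular, it is $(1-2\kappa)g(\alpha)$-fair.
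\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:IW}}

\begin{lemma}\label{lem:IW}
Suppose that each member of the group $G$ requests $|G|$ tickets, and that no agent requests more than $s$. Then every $i\in G$ satisfies
\[
1-e^{-(k-s+1)/n}\le u_i\le\frac{k+s-1}{n}.
\]
\end{lemma}

In the group request outcome, the lemma applies to every group. The number $x=(k-s+1)/n$ lies in $(0,\alpha]$, so $1-e^{-x}=xg(x)\ge xg(\alpha)$. Theorem~\ref{thm:IW} thus follows from Fact~\ref{fact} with $\gamma=g(\alpha)$.

\begin{proof}[Proof of Lemma~\ref{lem:IW}]
Let $r=n-|G|\ge1$. For $R\subseteq\sN\setminus G$ and an integer $c$, run the draw on $G\cup R$ only, and let $p(R,c)$ be the probability that the requests drawn before the first member of $G$ total less than $c$. The group succeeds exactly when at least $|G|$ tickets remain for its first member, so
\[
u_i=p(\sN\setminus G,\ k-|G|+1).
\]
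The members of $G$ have total weight $1$, and those of $R$ have total weight $W=\sum_{j\in R}1/a_j\le|R|$. Conditioning on the first draw gives, for $c\ge1$,
\begin{equation}\label{eq:rec}
(1+W)\,p(R,c)=1+\sum_{j\in R}\frac{p(R\setminus\{j\},\,c-a_j)}{a_j}.
\end{equation}
We show by induction on $|R|$ that for every integer $c>-s$,
\begin{equation}\label{eq:claim}
1-e^{-c/(r+s)}\le p(R,c)\le\frac{c+s-1}{|R|+1}.
\end{equation}
If $c\le0$ then $p(R,c)=0$, and if $c\ge1$ and $R$ is empty then $p(R,c)=1$. Both bounds hold in these cases. Otherwise $c-a_j>-s$ for each $j\in R$, so the induction hypothesis applies to every term of the sum in \eqref{eq:rec}.

\medskip\noindent{\em Upper bound.} By \eqref{eq:rec} and the induction hypothesis,
\[
(1+W)\,p(R,c)\le1+\sum_{j\in R}\frac{c+s-1-a_j}{a_j|R|}=\frac{W(c+s-1)}{|R|}.
\]
This suffices, because $W\le|R|$ implies $\frac{W}{1+W}\le\frac{|R|}{1+|R|}$.

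\medskip\noindent{\em Lower bound.} Since $e^x\le1/(1-x)$ for $x<1$, and $a_j\le s$, we have
\[
e^{a_j/(r+s)}\le1+\frac{a_j}{r+s-a_j}\le1+\frac{a_j}{r}.
\]
Subtracting \eqref{eq:rec} from $1+W$ and using the induction hypothesis,
\[
(1+W)\big(1-p(R,c)\big)\le\sum_{j\in R}\frac{e^{-(c-a_j)/(r+s)}}{a_j}\le e^{-c/(r+s)}\sum_{j\in R}\Big(\frac1{a_j}+\frac1r\Big).
\]
The last sum is at most $W+1$, because $|R|\le r$. This completes the induction.

\medskip
Taking $R=\sN\setminus G$ and $c=k-|G|+1$ in \eqref{eq:claim} gives
\[
1-\exp\Big(-\frac{k-|G|+1}{n-|G|+s}\Big)\le u_i\le\frac{k-|G|+s}{n-|G|+1}.
\]
Adding the same nonnegative number to the numerator and denominator of a positive fraction moves it toward $1$. The fraction on the left arises from $(k-s+1)/n<1$ by adding $s-|G|$, so it is at least $(k-s+1)/n$. The fraction on the right becomes $(k+s-1)/n$ on adding $|G|-1$, and it remains an upper bound on $u_i$ because $u_i\le1$.
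\end{proof}

\subsubsection{Incentives}

Theorem~\ref{thm:IW} assumes that everyone makes the group request. \citet{AB} show that this need not be optimal for groups of four or more, and conjecture that it is optimal when tickets are sufficiently scarce. Lemma~\ref{lem:IW} does not require the other groups to make the group request, so the efficiency guarantee survives without that conjecture.

\begin{proposition}\label{prop:eq}
Fix an instance in $I(\kappa,\alpha)$, and treat each group as a player that chooses its members' requests. Every pure or mixed Nash equilibrium of the Weighted Individual Lottery in which no request exceeds $s$ is $(1-\kappa)g(\alpha)$-efficient.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:IW}, averaged over the requests of others, a group that switches to the group request succeeds with probability at least $1-e^{-(k-s+1)/n}\ge(1-\kappa)g(\alpha)k/n$. Its equilibrium utility is at least as large. Now sum over agents.
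\end{proof}

\section{Discussion}

The two bounds in \eqref{eq:claim} have the same explanation. Weighting by $1/a_j$ makes each remaining outsider contribute equally to the expected number of tickets requested in the next draw, whatever the size of her request. A group therefore competes against roughly $n$ agents who each use tickets at the same rate, and the sizes of their requests matter only through the corrections involving $s$.

Two questions remain. Proposition~\ref{prop:eq} concerns efficiency only, and we do not know how fair an equilibrium must be when some groups depart from the group request. Also, the factor $g(\alpha)$ enters the fairness guarantee because we compare an exponential lower bound with a linear upper bound. Tickets lost to duplicate winners hurt all groups, so a direct comparison of two groups might give a better factor.

\appendix

\section{Tightness for the Group Lottery}\label{app:tight}

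We use the example from Appendix A of \citet{AB}. Let $k=2t-1$ with $t\ge2$, let $\kappa=1/k$, and take one single agent and $m-1$ couples. For any $\alpha\in(0,1)$, this instance is in $I(\kappa,\alpha)$ once $m$ is large. The single agent succeeds exactly when she is among the first $t$ groups, which has probability $t/m$. A couple succeeds exactly when it is among the first $t-1$ couples, which has probability $(t-1)/(m-1)$. As $m\to\infty$, the ratio of the second probability to the first tends to
\[
\frac{t-1}{t}=\frac{k-1}{k+1}=\frac{1-\kappa}{1+\kappa},
\]
which is the fairness factor in Theorem~\ref{thm:GL}.

\end{document}
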